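\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
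\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Amalgams of nilpotent groups]{Linearity and residual nilpotence\\ of amalgams of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no non-degenerate, non-positively curved triangle of rational unipotent groups has a residually nilpotent or linear fundamental group. This follows from a homological obstruction that holds in every dimension $\geq 2$ and also applies to finitely generated nilpotent groups. We deduce that an aspherical amalgam of torsionfree nilpotent groups along compatible retracts is residually torsionfree nilpotent if and only if its nerve is a flag complex. We also determine all linear free amalgamated products of two finitely generated nilpotent groups.
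\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
\dots si les triangles faisaient un dieu, ils lui donneraient trois c\^ot\'es.

\vspace{2mm}

\hfill\upshape \textemdash Montesquieu, \emph{Lettres persanes}, 1721.
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Linearity of free amalgamated products}

A group is \textbf{linear} if it embeds in $\GL_m(k)$ for some field $k$. It is \textbf{residually torsionfree nilpotent} if its homomorphisms to torsionfree nilpotent groups separate its elements. Finitely generated torsionfree nilpotent groups have both properties, and so do their finite free products. The question of which residual and linear properties survive amalgamation goes back to Baumslag \cite{Bau63}, Higman \cite{Hig64} and Wehrfritz \cite{Weh73}. Caprace and Marquis \cite{CM24} discovered, for a family of groups coming from Kac--Moody theory, that the answer changes when an edge of groups is replaced by a triangle. We show that this change takes place for arbitrary nilpotent vertex groups and in all higher dimensions. We begin with edges, where we settle the question of linearity.

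A \textbf{rational unipotent group} is the group of $\QQ$-points of a unipotent algebraic group over $\QQ$. We call a family of nilpotent groups \textbf{admissible} if its members are all finitely generated, or are all rational unipotent.

\begin{thmintro}\label{thm:edge}
Let $A,B,C$ be an admissible family of nilpotent groups, where $C$ is a proper subgroup of both $A$ and $B$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $A*_CB$ is linear.
\item $A*_CB$ is linear over $\CC$.
\item Some subgroup of finite index in $C$ is normal in both $A$ and $B$.
\end{enumerate}
\end{thmintro}

Sufficient conditions for an amalgam to be linear were given by Wehrfritz \cite{Weh73} and Shalen \cite{Sha79}. For recent work on both sides of the problem, see Mathieu \cite{Mat23} and Douba--Tsouvalas \cite{DT26}. When $A$ and $B$ are free abelian, the amalgam is even linear over $\ZZ$ \cite[Theorem~6.1]{Tsi25}.

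Residual nilpotence is much more common than linearity. Leoni, Mart\'inez-P\'erez and Weigel, extending a result of \cite{CM24}, proved that an amalgam of two residually torsionfree nilpotent groups along a common retract is residually torsionfree nilpotent \cite[Theorem~6.3]{LMW26}. Thus the group
$$\langle x,y,t \mid [x,[x,y]],\ [y,[x,y]],\ [x,t]\rangle$$
is residually torsionfree nilpotent, while by Theorem~\ref{thm:edge} it is not linear. The same is true of the amalgam of two Heisenberg groups considered in \cite[\S1.1]{CM24}.

\subsection{Triangles of nilpotent groups}

A Kac--Moody--Steinberg (KMS) group is an amalgam of maximal unipotent subgroups of Chevalley groups of rank~$2$, attached to a $2$-spherical generalised Cartan matrix. Caprace and Marquis identified the graded Lie algebra of a KMS group over $\QQ$ with the positive part of a Kac--Moody algebra. They concluded that the group is residually nilpotent exactly when the matrix is $3$-spherical. The basic groups that fail to be residually nilpotent are therefore the KMS groups of rank $3$ and non-spherical type.

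These are fundamental groups of triangles of groups that are \textbf{non-spherical} in the sense of Gersten and Stallings, meaning that their three angles add up to at most $\pi$ (see \S\ref{ss:triangles}). It turns out that this property alone is responsible for the failure. We call a triangle of groups \textbf{non-degenerate} if its face group is a proper subgroup of each edge group.

\begin{thmintro}\label{thm:triangle}
Let $G$ be the fundamental group of a non-degenerate non-spherical triangle of groups.
\begin{enumerate}
\item If all groups of the triangle are rational unipotent, then $G$ is neither residually nilpotent nor linear.
\item If all groups of the triangle are finitely generated nilpotent, and the face group has infinite index in some edge group, then $G$ is neither virtually residually torsionfree nilpotent nor linear.
\end{enumerate}
\end{thmintro}

There is no restriction on the nilpotency classes, on the face group or on the embeddings. The index condition in (2) is needed: the Coxeter group of type $(4,4,4)$ is linear, and it is the fundamental group of a non-spherical triangle of finite $2$-groups.

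By the embedding and girth statements in \cite[\S6.1 and \S6.3]{CM24}, Theorem~\ref{thm:triangle} recovers the failure of residual nilpotence for KMS groups over $\QQ$ that are not $3$-spherical. It also shows that these groups, and their analogues over $\ZZ$, are not linear. The following classification gives many more examples.

\begin{corintro}\label{cor:graph}
Let $\Sigma$ be a finite simplicial graph with vertex set $I$. For each edge $\{i,j\}$, let $\langle x_i,x_j\mid R_{ij}\rangle$ be a non-abelian torsionfree nilpotent group. Set
$$G:=\langle x_i\ (i\in I)\mid R_{ij}\ (\{i,j\}\text{ an edge of }\Sigma)\rangle.$$
Then $G$ is residually torsionfree nilpotent if and only if $\Sigma$ contains no triangle. It is linear if and only if no two edges of $\Sigma$ share a vertex.
\end{corintro}

The mechanism is easiest to see for three Heisenberg groups. Let $e,e_1,e_2$ be elements of a rational Lie algebra, any two of which generate a Heisenberg algebra. Applying the derivation $(\ad e)^3$ to the relation $[e_1,[e_1,e_2]]=0$ gives
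$$6\,[f_1,[f_1,f_2]]=0,\qquad\text{where } f_j:=[e,e_j].$$
So the relations between $e_1$ and $e_2$ are inherited by two elements that commute with $e$. In a residually torsionfree nilpotent group acting on the development of the triangle, this produces a non-zero $1$-cycle fixed by $\exp(e)$. A cycle in a contractible $2$-complex has a unique filling, but $\exp(e)$ preserves no non-empty finite set of triangles. In \cite{CM24}, the passage from $e_j$ to $f_j$ is performed by a reflection in the Weyl group. The Leibniz rule replaces that reflection when there is no root system.

\subsection{Higher-dimensional amalgams}

Our main theorem holds in every dimension. It involves no curvature or cocompactness assumption, and its hypotheses on the action concern a single simplex. A \textbf{facet} of a simplex is a face of codimension one.

\begin{thmintro}\label{thm:main}
Let a group $G$ act without inversions on a simplicial complex $X$ of dimension $n\geq 2$, with $H_{n-1}(X;\QQ)=H_n(X;\QQ)=0$. Suppose that some $n$-simplex $\tau$ has the following properties:
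\begin{enumerate}
\item the stabilisers of the non-empty faces of $\tau$ form an admissible family of nilpotent groups;
\item each facet of $\tau$ lies in infinitely many $n$-simplices, and its stabiliser permutes these transitively.
\end{enumerate}
Then $G$ is neither virtually residually torsionfree nilpotent nor linear.
\end{thmintro}

Read in the other direction, the theorem produces homology in coset complexes of nilpotent subgroups of linear groups. In this respect it is related to the cycles built from unipotent matrices by Bux, Mohammadi and Wortman \cite{BMW10} in their study of $\SL_n(\ZZ[t])$.

For amalgams with compatible retractions, Theorem~\ref{thm:main} is the only obstruction to residual torsionfree nilpotence. A \textbf{retractive system} over a finite simplicial complex $\Sigma$, its \textbf{nerve}, assigns a non-trivial group $U_i$ to each vertex. To each simplex $\sigma$ it assigns a group $U_\sigma$ generated by the $U_i$ with $i\in\sigma$, in such a way that killing some of the $U_i$ retracts $U_\sigma$ onto the group of the remaining face. Its \textbf{amalgam} is the inductive limit of the $U_\sigma$, and its \textbf{development} is the order complex of the set of their cosets (see \S\ref{ss:retractive}). Examples include graph products, KMS groups over $\QQ$ and the groups of Corollary~\ref{cor:graph}. Recall that $\Sigma$ is \textbf{flag} if every set of pairwise adjacent vertices spans a simplex.

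\begin{thmintro}\label{thm:flag}
Let $(U_\sigma)_{\sigma\in\Sigma}$ be a retractive system formed by an admissible family of torsionfree nilpotent groups, with amalgam $G$ and development $X$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is flag.
\item $X$ is contractible and $G$ is residually torsionfree nilpotent.
\item $X$ is $\QQ$-acyclic and $G$ is virtually residually torsionfree nilpotent.
\end{enumerate}
Moreover, if $X$ is $\QQ$-acyclic, then $G$ is linear if and only if $\Sigma$ is flag and $U_i$ commutes with $U_j$ whenever $i,j$ are adjacent vertices with different closed neighbourhoods. In that case $G$ is a graph product of nilpotent groups.
\end{thmintro}

Contractibility in the flag case is a known phenomenon, see \cite[\S1]{DLS19}. Simplices of finite $p$-groups with retractions are studied in \cite{ABJ09}. Our methods do not apply to these, nor to KMS groups over finite fields. We also leave open whether the groups in Theorem~\ref{thm:triangle}(2) can be residually nilpotent once quotients with torsion are allowed.

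\section{Preliminaries}\label{sec:prelim}

\subsection{Mal'cev Lie algebras}\label{ss:malcev}

We use the Mal'cev correspondence, for which we refer to \cite[Chapters~9 and 10]{Khu98}. It attaches to a nilpotent group $A$ a nilpotent $\QQ$-Lie algebra $\fa$ and a map $\log\colon A\to\fa$, functorially in $A$. The map $\log$ is a homomorphism for the Baker--Campbell--Hausdorff (BCH) product on $\fa$. Its kernel is the torsion subgroup of $A$, and every element of $\fa$ has a positive integer multiple in $\log A$. Conjugation by $g\in A$ induces the automorphism $\exp(\ad\log g)$ of $\fa$. We denote the Lie algebra of a group by the corresponding Gothic letter.

The Lie algebra $\fc$ of a subgroup $C\leq A$ is a subalgebra of $\fa$, and $\log a\in\fc$ if and only if some positive power of $a$ lies in $C$. The elements $a\in A$ with this property form a subgroup, the \textbf{isolator} of $C$ in $A$. It follows that intersections of subgroups correspond to intersections of subalgebras. The Lie algebra of $[A,A]$ is $[\fa,\fa]$.

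Suppose that $C\leq A$ is an admissible pair. Then $\fa$ is finite-dimensional. The group $C$ has finite index in its isolator, and equals it in the rational case. In particular, $C$ has finite index in $A$ if and only if $\fc=\fa$.

\begin{lemma}\label{lem:normalise}
Let $C\leq A$ be an admissible pair of nilpotent groups.
\begin{enumerate}
\item If $a\in A$ and $[\log a,\fc]\subseteq\fc$, then some positive power of $a$ normalises $C$.
\item If $C$ has infinite index in $A$, then $N_A(C)/C$ has an element of infinite order.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the element $a$ normalises the isolator of $C$. This settles the rational case. In the other case the isolator is finitely generated, so it has only finitely many subgroups of a given finite index, and $a$ permutes them. For (2), the proper subalgebra $\fc$ of the nilpotent Lie algebra $\fa$ is smaller than its normaliser, and we apply (1).
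\end{proof}

\subsection{Residually torsionfree nilpotent groups}\label{ss:rtfn}

Let $\Gamma$ be residually torsionfree nilpotent, with lower central series $(\gamma_r(\Gamma))_{r\geq1}$. Let $L_r$ be the Lie algebra of $\Gamma/\gamma_r(\Gamma)$, and set
$$L:=\varprojlim L_r,\qquad L^{(r)}:=\ker(L\to L_r).$$
The kernel of $L_{r+1}\to L_r$ is central, so
\begin{equation}\label{eq:filtration}
L^{(1)}=L,\qquad [L,L^{(r)}]\subseteq L^{(r+1)},\qquad \bigcap_r L^{(r)}=0.
\end{equation}
A finite-dimensional subspace of $L$ therefore meets $L^{(r)}$ trivially for large $r$.

The BCH formula makes $L$ into a group, in which every nilpotent subalgebra is a nilpotent subgroup. Our assumption on $\Gamma$ says that the homomorphism $\log\colon\Gamma\to L$ is injective.

Let $A\leq\Gamma$ be nilpotent. Functoriality gives a Lie algebra homomorphism $\fa\to L$ that is compatible with the two logarithms. It is injective, since each element of $\fa$ has a positive multiple in $\log A$. We shall regard $\fa$ as a subalgebra of $L$.

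\subsection{Triangles of groups}\label{ss:triangles}

An action of $G$ on a simplicial complex is \textbf{without inversions} if the stabiliser $G_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise.

A \textbf{triangle of groups} consists of a face group $C$, three edge groups $P_0,P_1,P_2$ containing $C$, and three vertex groups $V_{ij}$ containing $P_i$ and $P_j$, with $P_i\cap P_j=C$ in $V_{ij}$. Its \textbf{fundamental group} $G$ is the inductive limit of this diagram. The coset graph at $V_{ij}$ has vertex set $V_{ij}/P_i\sqcup V_{ij}/P_j$ and edge set $V_{ij}/C$. The \textbf{angle} at $V_{ij}$ is $2\pi$ divided by the girth of this graph, and is $0$ if the graph is a forest.

If the angles add up to at most $\pi$, then by the theorem of Gersten and Stallings (\cite{Sta91}, see also \cite[Theorem~II.12.28]{BH99}) the group $G$ acts without inversions on a contractible $2$-dimensional simplicial complex. A single triangle is a strict fundamental domain, and the stabilisers of its faces are the given groups.

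\begin{lemma}\label{lem:rational}
Let $G$ act without inversions on a contractible simplicial complex, with contractible quotient and rational unipotent stabilisers. Then $G/\gamma_r(G)$ is torsionfree for all $r$. In particular, if $G$ is residually nilpotent, it is residually torsionfree nilpotent.
\end{lemma}
\begin{proof}
Consider the groups $H$ with $H_i(H;\FF_p)=0$ for all $i\geq1$ and all primes $p$. Equivalently, $H_i(H;\ZZ)$ is a $\QQ$-vector space for all $i\geq1$. This class contains all $\QQ$-vector spaces and is closed under extensions, so it contains the stabilisers. By the equivariant homology spectral sequence, it contains $G$. In particular, $G/\gamma_2(G)$ is a $\QQ$-vector space.

Let $r\geq2$, and suppose that $\gamma_i(G)/\gamma_{i+1}(G)$ is a $\QQ$-vector space for all $i<r$. Then $G/\gamma_r(G)$ belongs to the class. The exact sequence
$$H_2(G;\ZZ)\to H_2(G/\gamma_r(G);\ZZ)\to\gamma_r(G)/\gamma_{r+1}(G)\to0$$
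shows that $\gamma_r(G)/\gamma_{r+1}(G)$ is a $\QQ$-vector space as well.
\end{proof}

\subsection{Retractive systems}\label{ss:retractive}

Let $\Sigma$ be a finite simplicial complex with vertex set $I$. We view its simplices as subsets of $I$, and include the empty set. A \textbf{retractive system} over $\Sigma$ consists of non-trivial groups $U_i$ ($i\in I$) and of a quotient $U_\sigma$ of the free product of the $U_i$ ($i\in\sigma$) for each $\sigma\in\Sigma$, with $U_{\{i\}}=U_i$. For $\sigma\subseteq\sigma'$, we require homomorphisms $U_\sigma\to U_{\sigma'}$ and $U_{\sigma'}\to U_\sigma$ that are the identity on $U_i$ for $i\in\sigma$, the second one killing $U_i$ for $i\in\sigma'\setminus\sigma$.

For $J\subseteq I$, let $G_J$ be the inductive limit of the $U_\sigma$ with $\sigma\subseteq J$. The \textbf{amalgam} is $G:=G_I$. Killing the $U_i$ with $i\notin J$ defines a left inverse $r_J\colon G\to G_J$ of the natural map. We may thus regard $G_J$, and in particular $U_\sigma=G_\sigma$, as a subgroup of $G$. Since $r_Jr_{J'}=r_{J\cap J'}$, we have
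\begin{equation}\label{eq:intersection}
G_J\cap G_{J'}=G_{J\cap J'}.
\end{equation}

The \textbf{development} $X$ is the order complex of the set of cosets $gU_\sigma$, with $g\in G$ and $\sigma\in\Sigma$, ordered by inclusion. The cosets contained in $G_J$ are those with $g\in G_J$ and $\sigma\subseteq J$. They span the development $X_J$ of the system restricted to $J$. The order-preserving map $gU_\sigma\mapsto r_J(g)U_{\sigma\cap J}$ retracts $X$ onto $X_J$.

\section{Free amalgamated products}\label{sec:edge}

\subsection{Normalisers in linear groups}

Formanek and Procesi \cite{FP92} proved non-linearity by finding a free subgroup whose image is small in every representation. We follow the same strategy. The trace computation below is a variant of Jacobson's lemma \cite{Jac35} that, in characteristic zero, a matrix commutator $[x,y]$ which commutes with $x$ is nilpotent.

\begin{prop}\label{prop:trace}
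Let $k$ be an algebraically closed field, and let $C\leq A$ be an admissible pair of nilpotent subgroups of $\GL_m(k)$. Let $N$ be the normaliser of $C$ in $\GL_m(k)$. If $\fc$ is not an ideal of $\fa$, then some $a\in A\cap N$ has infinite order modulo $C$ and lies in a nilpotent normal subgroup of $N$.
\end{prop}
\begin{proof}
The identity component of the Zariski closure of $A$ is connected and nilpotent. It is therefore a direct product $S\times U$ of a torus and a unipotent group \cite[Theorem~10.6]{Bor91}. The group $A^\circ:=A\cap(S\times U)$ has finite index in $A$, and $[A^\circ,A^\circ]\leq U$. If $k$ had positive characteristic, then $U$ would be a torsion group and $\fa$ would be abelian, contrary to our assumption. So $k$ has characteristic zero.

Taking unipotent parts defines a homomorphism $A^\circ\to U$, $g\mapsto g_u$. It induces a homomorphism of $\QQ$-Lie algebras
$$\varphi\colon\fa\to\fu\subseteq\mathfrak{gl}_m(k),\qquad \varphi(\log g)=\log g_u\quad(g\in A^\circ),$$
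where $\fu$ is the Lie algebra of $U$. Let $\fh\subseteq\fu$ be the $k$-span of $\varphi(\fc)$. Let $C^\circ$ be the intersection of $C$ with the identity component of its Zariski closure. Then $\fh$ is spanned by the matrices $\log g_u$ with $g\in C^\circ$, so $N$ normalises $\fh$. Hence $N$ normalises the Lie algebras
$$\fn:=\{y\in\mathfrak{gl}_m(k)\mid [y,\fh]\subseteq\fh\}\quad\text{and}\quad
\fr:=\{x\in\fn\mid \tr(xy)=0\text{ for all }y\in\fn\}.$$
By Cartan's criterion, $\fr$ is solvable. By Lie's theorem, its nilpotent elements are all strictly upper triangular in a suitable basis. Their exponentials thus generate a nilpotent group $R$, which is normalised by $N$.

Set $\fa_0:=\fa$ and $\fa_{i+1}:=[\fc,\fa_i]$. Let $i$ be maximal with $\fa_i\not\subseteq\fc$. As $\fc$ is not an ideal, we have $i\geq1$. Any $x\in\fa_i\setminus\fc$ then satisfies
$$x\in[\fc,\fa]\qquad\text{and}\qquad[x,\fc]\subseteq\fc.$$
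The second property gives $\varphi(x)\in\fn$. For $c\in\fc$, $b\in\fa$ and $y\in\fn$, we have
$$\tr\big([\varphi(c),\varphi(b)]\,y\big)=\tr\big(\varphi(b)\,[y,\varphi(c)]\big)=0,$$
because $\varphi(b)$ and $[y,\varphi(c)]$ both lie in $\fu$, which is strictly triangular in some basis. So the first property gives $\varphi(x)\in\fr$.

Since $x\in[\fa,\fa]$, there is $a\in[A^\circ,A^\circ]$ such that $\log a$ is a positive multiple of $x$. By Lemma~\ref{lem:normalise}(1), we may assume that $a\in N$. Then $a=a_u=\exp\varphi(\log a)$ lies in the nilpotent normal subgroup $R\cap N$ of $N$. It has infinite order modulo $C$ because $x\notin\fc$.
\end{proof}

\subsection{Extending representations of an ideal}

To construct representations of an amalgam, we need modules for the two factors that become isomorphic on the amalgamated subgroup. We obtain them by modifying the usual truncation of the enveloping algebra.

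\begin{lemma}\label{lem:modules}
Let $\fc$ be an ideal of a finite-dimensional nilpotent $\QQ$-Lie algebra $\fa$. Let $\omega$ be the augmentation ideal of the enveloping algebra $\mathcal U(\fc)$, and set $V_m:=\mathcal U(\fc)/\omega^m$. For each $m\geq1$, there is a finite-dimensional $\fa$-module $W_m$, on which $\fa$ acts by nilpotent endomorphisms, whose restriction to $\fc$ is the direct sum of one copy of $V_m$ and of copies of $V_1,\dots,V_{m-1}$. For large $m$, the $\fc$-module $V_m$ is faithful.
\end{lemma}
\begin{proof}
Let $s\geq1$ bound the nilpotency class of $\fa$. Choose a basis $c_1,\dots,c_p,y_1,\dots,y_q$ of $\fa$ such that the $c_i$ span $\fc$ and each term of the lower central series of $\fa$ is spanned by basis vectors. The \emph{weight} of a basis vector is the largest $i\leq s$ such that it lies in $\gamma_i(\fa)$. Extend the weight $w$ additively to products of basis vectors. The ordered monomials $c^\beta y^\alpha$ form a basis of $\mathcal U(\fa)$. Reordering a product of weight $w_0$ produces only ordered monomials of weight $\geq w_0$. In particular $\omega^m\cap\fc=0$ for $m>s$, which proves the last assertion.

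Set $\ell(\alpha):=\lceil w(y^\alpha)/s\rceil$ and
$$\mathcal J:=\bigoplus_\alpha \omega^{m-\ell(\alpha)}y^\alpha\subseteq\mathcal U(\fa),$$
where $\omega^j:=\mathcal U(\fc)$ for $j\leq0$. We claim that $\mathcal J$ is a left ideal. It is stable under $\fc$. For $u\in\omega^{m-\ell(\alpha)}$, write
$$y_i\,u\,y^\alpha=[y_i,u]\,y^\alpha+u\,y_iy^\alpha.$$
The first term lies in $\mathcal J$, since the derivation $\ad y_i$ preserves $\fc$ and hence the powers of $\omega$. The product $y_iy^\alpha$ is a combination of monomials $c^\beta y^{\alpha'}$ with $s|\beta|+w(y^{\alpha'})\geq w(y^\alpha)$, where $|\beta|$ is the number of factors of $c^\beta$. For these we have $\ell(\alpha')\geq\ell(\alpha)-|\beta|$, so $uc^\beta\in\omega^{m-\ell(\alpha')}$. This proves the claim.

Let $W_m:=\mathcal U(\fa)/\mathcal J$. As a $\fc$-module, it is the sum of the $V_{m-\ell(\alpha)}$ over the finitely many $\alpha$ with $\ell(\alpha)<m$, and $\ell(\alpha)=0$ only for $\alpha=0$. Finally, $\mathcal J$ contains every ordered monomial of weight $\geq sm$, so any product of $sm$ elements of $\fa$ annihilates $W_m$.
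\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Set $G:=A*_CB$. Clearly (ii) implies (i).

\smallskip
(i)$\Rightarrow$(iii). Since $B$ is nilpotent, we can choose $b\in N_B(C)\setminus C$. The normal form theorem for amalgams has the following consequence.
\begin{itemize}
\item[$(*)$] For every $a\in N_A(C)\setminus C$, the images of $a$ and $bab\inv$ in $N_G(C)/C$ generate a free product of two non-trivial cyclic groups. In particular, $\langle a,bab\inv\rangle$ is not nilpotent.
\end{itemize}
By Proposition~\ref{prop:trace} and $(*)$, the subalgebra $\fc$ is an ideal of $\fa$. By symmetry it is an ideal of $\fb$. Thus the isolators $C_A$ and $C_B$ of $C$ in $A$ and $B$ are normal in $A$ and $B$ respectively. In the rational case they equal $C$, and we are done.

Suppose that $A$ and $B$ are finitely generated. What remains is an instance of the fact that separable commensurated subgroups are virtually normal \cite{CKRW20}, and we argue directly. The group $G$ is residually finite \cite{Mal40}. Let $\overline C$ be the closure of $C$ in the profinite topology. It has the same image as $C$ in every finite quotient of $G$, so it is nilpotent. It is also normalised by $b$. If $\overline C\cap A\neq C$, then $\overline C$ contains some $a\in N_A(C)\setminus C$, contradicting $(*)$. So $\overline C\cap A=C$, and likewise $\overline C\cap B=C$.

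As $C$ has finite index in $C_A$ and in $C_B$, there is a normal subgroup $H$ of finite index in $G$ with $CH\cap C_A=C=CH\cap C_B$. Then $H\cap C=H\cap C_A=H\cap C_B$ is normal in both $A$ and $B$.

\smallskip
(iii)$\Rightarrow$(ii). Let $K\leq C$ have finite index and be normal in $A$ and $B$. After passing to a characteristic subgroup of finite index, we may assume that $K$ is torsionfree. Its Lie algebra $\fc$ is an ideal of $\fa$ and of $\fb$. Let $W_j$ and $W'_j$ be the modules that Lemma~\ref{lem:modules} provides for $\fa$ and $\fb$, and choose $m$ such that $V_m$ is faithful.

Start with $W:=W_m$ and $W':=W'_m$. For $j=m-1,\dots,1$ in turn, add copies of $W_j$ to $W$, or copies of $W'_j$ to $W'$, until both have the same number of summands $V_j$. This does not affect the summands $V_i$ with $i>j$. In the end, $W$ and $W'$ are isomorphic faithful $\fc$-modules. Identify them by such an isomorphism. Exponentiating, we obtain actions of $A$ and $B$ on $W$ that agree on $C$. They define a representation $G\to\GL(W)$ that is injective on $K$. Hence $G$ embeds in $\GL(W)\times G/K$.

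It remains to see that $G/K=(A/K)*_{C/K}(B/K)$ is linear over $\CC$. In the rational case it is a free product of two rational unipotent groups. In the finitely generated case it is an amalgam of residually finite groups along a finite group, so it is residually finite \cite{Bau63}. A normal subgroup of finite index meeting $C/K$ trivially is then a free product of finitely many finitely generated nilpotent groups, by Bass--Serre theory. In both cases the free factors are linear over $\CC$. Linearity over $\CC$ passes to finite free products \cite{Weh73,Sha79} and to overgroups of finite index.
\end{proof}

\section{Simplices with nilpotent stabilisers}\label{sec:main}

In this section, $G$ acts without inversions on a simplicial complex $X$ of dimension $n\geq2$, with $H_{n-1}(X;\QQ)=H_n(X;\QQ)=0$. Every rational $(n-1)$-cycle of $X$ is thus the boundary of a unique $n$-chain.

\subsection{Invariant cycles}

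The counting argument in the next proof is the one by which Tamari \cite{Tam54} derived the Ore condition from amenability.

\begin{lemma}\label{lem:cycle}
Let $F$ be an $(n-1)$-simplex of $X$, with facets $E_1,\dots,E_n$. Let $M\leq G$ be a solvable subgroup in which $Z:=M\cap G_F$ is normal. Suppose that for each $j$, some $t_j\in M\cap G_{E_j}$ has infinite order modulo $Z$. Then $Z$ has a finite orbit on the set of $n$-simplices containing $F$.
\end{lemma}
\begin{proof}
Set $Q:=M/Z$, and write $t_j$ also for the image of $t_j$ in $Q$. Since $Q$ is amenable, it has a finite non-empty subset $\Phi$ such that each of the sets
$$\Phi_j:=\{q\in\Phi\mid qt_j^k\in\Phi\text{ for all }0\leq k<2n\}$$
satisfies $|\Phi\setminus\Phi_j|<|\Phi|/2n$. A coset $q\langle t_j\rangle$ that meets $\Phi_j$ contains at least $2n$ elements of $\Phi$, so there are at most $|\Phi|/2n$ such cosets. Altogether, fewer than $|\Phi|/n$ cosets of $\langle t_j\rangle$ meet $\Phi$. Counting equations, we find a non-zero function $\lambda\colon Q\to\QQ$ supported on $\Phi$ whose sum over $q\langle t_j\rangle$ vanishes for all $q$ and $j$.

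Orient $F$ and its facets. The oriented simplices $qF$ and $qE_j$ are well defined for $q\in Q$, and the simplices $qF$ are pairwise distinct. So the chain
$$\xi:=\sum_{q\in Q}\lambda(q)\,qF$$
is non-zero. As $qE_j$ depends only on $q\langle t_j\rangle$, we have
$$\partial\xi=\sum_{j=1}^n\pm\sum_{q\in Q}\lambda(q)\,qE_j=0.$$
Let $\eta$ be the unique $n$-chain with $\partial\eta=\xi$. The group $Z$ is normal in $M$, so it fixes every $qF$ pointwise. It therefore fixes $\xi$, and hence $\eta$.

Choose $g\in M$ with $\lambda(gZ)\neq0$. The $n$-simplices in the support of $\eta$ that contain $gF$ form a finite non-empty $Z$-invariant set. Its translate by $g\inv$ is again $Z$-invariant, and consists of simplices containing $F$.
\end{proof}

From now on, let $\tau=\{v_0,\dots,v_n\}$ satisfy conditions (1) and (2) of Theorem~\ref{thm:main}. Let $F_i$ be the facet opposite $v_i$, and set
$$C:=G_\tau,\qquad P_i:=G_{F_i},\qquad A_{ij}:=G_{F_i\cap F_j}\quad(i\neq j).$$
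The face $F_i\cap F_j$ is non-empty because $n\geq2$. So $A_{ij}$ is nilpotent, and it contains $P_i$ and $P_j$ with $P_i\cap P_j=C$. By condition (2), $C$ has infinite index in each $P_i$. Thus
\begin{equation}\label{eq:panels}
\fp_i\neq\fc,\qquad\text{and}\qquad\fp_i\cap\fp_j=\fc\ \text{ in }\fa_{ij}.
\end{equation}
The groups $P_1,\dots,P_n$ all lie in the nilpotent group $G_{v_0}$. The stabilisers of the facets of $F_0$ are $A_{01},\dots,A_{0n}$.

\subsection{Residual torsionfree nilpotence}

\begin{prop}\label{prop:rtfn}
The group $G$ is not virtually residually torsionfree nilpotent.
\end{prop}
\begin{proof}
Suppose that $\Gamma\leq G$ has finite index and is residually torsionfree nilpotent, and let $L$ be as in \S\ref{ss:rtfn}. The stabiliser of a face of $\tau$ has the same Lie algebra as its intersection with $\Gamma$. All these Lie algebras are thus finite-dimensional subalgebras of $L$, compatibly with the inclusions between them.

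\smallskip
\emph{Step 1: choice of a facet.} By \eqref{eq:filtration} and \eqref{eq:panels}, there is a largest integer $d\geq1$ such that $\fp_i\cap L^{(d)}\not\subseteq\fc$ for some $i$. Renumber the vertices so that this holds for $i=0$, and pick
$$e\in(\fp_0\cap L^{(d)})\setminus\fc.$$
Set $\fd:=\fc\cap L^{(d+1)}$. The maximality of $d$ gives
\begin{equation}\label{eq:deep}
\fd=\fp_i\cap L^{(d+1)}\qquad\text{for all }i.
\end{equation}
So every $\fp_i$ normalises $\fd$. Hence $\fd$ is an ideal of the subalgebra $\fl\subseteq L$ generated by $\fp_0,\dots,\fp_n$.

\smallskip
\emph{Step 2: elements commuting with $e$ modulo $\fd$.} Set $D:=\ad e$. For $1\leq j\leq n$, pick $e_j\in\fp_j\setminus\fc$. Since $e$ and $e_j$ lie in the nilpotent algebra $\fa_{0j}$, there is a largest $k_j\geq0$ such that
$$f_j:=D^{k_j}e_j\notin\fd.$$
Then $f_j\in\fa_{0j}\cap\fl$ and $[e,f_j]\in\fd$. Moreover,
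\begin{equation}\label{eq:outside}
f_j\notin\fp_0.
\end{equation}
Indeed, for $k_j=0$ this follows from \eqref{eq:panels}. For $k_j\geq1$ we have $f_j\in L^{(d+1)}$, and it follows from \eqref{eq:deep}.

\smallskip
\emph{Step 3: the subalgebra $\fm$ generated by $e,f_1,\dots,f_n$ is nilpotent.} The elements $e_1,\dots,e_n$ lie in the Lie algebra of $G_{v_0}$. So there is $s\geq2$ such that
$$[e_{j_1},[e_{j_2},\dots,[e_{j_{s-1}},e_{j_s}]\dots]]=0$$
for all $j_1,\dots,j_s\in\{1,\dots,n\}$. Apply $D^\kappa$ to this relation, where $\kappa:=k_{j_1}+\dots+k_{j_s}$, and expand by the Leibniz rule in $\fl/\fd$. A term vanishes as soon as some entry $e_{j_i}$ is differentiated more than $k_{j_i}$ times. Exactly one distribution of the $\kappa$ derivatives remains, and we get
$$\frac{\kappa!}{k_{j_1}!\cdots k_{j_s}!}\,[f_{j_1},[f_{j_2},\dots,[f_{j_{s-1}},f_{j_s}]\dots]]\in\fd.$$
As $e$ commutes with every $f_j$ modulo $\fd$, it follows that $\gamma_s(\fm)\subseteq\fd$. Therefore $\gamma_r(\fm)\subseteq\fd\cap L^{(r)}$ for all $r\geq s$, and this intersection is zero for large $r$.

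\smallskip
\emph{Step 4: conclusion.} Choose $z\in P_0\cap\Gamma$ and $u_j\in A_{0j}\cap\Gamma$ whose logarithms are positive multiples of $e$ and $f_j$ respectively. By Step~3, the finitely generated group $M_0:=\langle z,u_1,\dots,u_n\rangle$ is nilpotent. Set $Z:=M_0\cap P_0$. By \eqref{eq:outside}, no positive power of $u_j$ lies in $Z$, so $Z$ has infinite index in $M_0\cap A_{0j}$. Lemma~\ref{lem:normalise}(2) provides $t_j\in M_0\cap A_{0j}$ that normalises $Z$ and has infinite order modulo $Z$.

Lemma~\ref{lem:cycle} now applies to $F_0$ and $M:=\langle Z,t_1,\dots,t_n\rangle$. As $z\in Z$, some positive power of $z$ fixes an $n$-simplex containing $F_0$. By condition (2), this simplex is $g\tau$ for some $g\in P_0$. So a positive power of $g\inv zg$ lies in $C$, that is,
$$e':=\exp(-\ad\log g)(e)\in\fc.$$
But $e'-e\in\fp_0\cap L^{(d+1)}=\fd\subseteq\fc$. Hence $e\in\fc$, contradicting the choice of $e$.
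\end{proof}

\subsection{Linearity}

\begin{prop}\label{prop:linear}
The group $G$ is not linear.
\end{prop}
\begin{proof}
Suppose that $G\leq\GL_m(k)$ with $k$ algebraically closed, and let $N$ be the normaliser of $P_0$ in $\GL_m(k)$. For $1\leq j\leq n$, we choose $t_j\in A_{0j}\cap N$ of infinite order modulo $P_0$ as follows.
\begin{enumerate}[(a)]
\item If $\fp_0$ is an ideal of $\fa_{0j}$, take an element of $P_j$ whose logarithm is not in $\fc$. By \eqref{eq:panels} and Lemma~\ref{lem:normalise}(1), a suitable power $t_j$ of it has the required properties.
\item If $\fp_0$ is not an ideal of $\fa_{0j}$, take $t_j$ in a nilpotent normal subgroup $R_j$ of $N$, using Proposition~\ref{prop:trace}.
\end{enumerate}
The product $R$ of $P_0$ and the groups $R_j$ is a solvable normal subgroup of $N$. Set $M:=\langle P_0,t_1,\dots,t_n\rangle$. Modulo $M\cap R$, this group is generated by the $t_j$ of type (a), all of which lie in the nilpotent group $G_{v_0}$. So $M$ is solvable. By Lemma~\ref{lem:cycle}, the group $P_0$ has a finite orbit on the set of $n$-simplices containing $F_0$. This contradicts condition (2).
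\end{proof}

Propositions~\ref{prop:rtfn} and \ref{prop:linear} together prove Theorem~\ref{thm:main}.

\begin{remark}
Theorem~\ref{thm:main} fails for $n=1$, as the action of $\ZZ*\ZZ$ on its Bass--Serre tree shows. It also fails if two orbits are allowed in condition (2). Indeed, the group of matrices in $\SL_3(\QQ[t])$ that are upper unitriangular modulo $t$ is linear and residually torsionfree nilpotent. It acts on the contractible Bruhat--Tits building of $\SL_3(\QQ(\!(t\inv)\!))$, and one of the triangles has rational Heisenberg groups as vertex stabilisers. The stabiliser of each edge of that triangle fixes one triangle containing the edge and is transitive on all the others.
\end{remark}

\section{Characterisation of residual nilpotence and linearity}\label{sec:applications}

\subsection{Triangles}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
We use the notation of \S\ref{ss:triangles}, and first check that $C$ has infinite index in all three edge groups. In the rational case this follows from non-degeneracy, so consider the finitely generated case.

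No angle is zero. Otherwise $P_i*_CP_j$ would embed in the nilpotent group $V_{ij}$, whereas it has the non-trivial free product $(N_{P_i}(C)/C)*(N_{P_j}(C)/C)$ as a subquotient.

Suppose that $C$ has finite index in $P_i$ and infinite index in $P_j$. Then $V:=\langle P_i,P_j\rangle$ lies in the isolator of $P_j$ in $V_{ij}$, so $V/P_j$ is finite while $V/P_i$ is infinite. In the coset graph, every vertex in $V/P_i$ has at least two neighbours in $V/P_j$. Two such vertices have two common neighbours, so the angle at $V_{ij}$ is $\pi/2$. If both finite and infinite indices occurred, the triangle would thus have two right angles and a third positive angle. This is impossible, as it is non-spherical.

The action of $G$ described in \S\ref{ss:triangles} therefore satisfies the hypotheses of Theorem~\ref{thm:main}, since the triangles containing the edge stabilised by $P_i$ correspond to the elements of $P_i/C$. So $G$ is neither linear nor virtually residually torsionfree nilpotent. In the rational case, Lemma~\ref{lem:rational} shows that it is not residually nilpotent.
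\end{proof}

\subsection{Flag complexes}

We keep the notation of \S\ref{ss:retractive}, and assume that the $U_\sigma$ form an admissible family of torsionfree nilpotent groups.

\begin{lemma}\label{lem:flag}
If $\Sigma$ is flag, then $X$ is contractible and $G$ is residually torsionfree nilpotent.
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $I\in\Sigma$, then $G=U_I$ is torsionfree nilpotent and $X$ is a cone. Otherwise there are distinct non-adjacent vertices $i,j$. Set $J:=I\setminus\{i\}$ and $J':=I\setminus\{j\}$. Every simplex of $\Sigma$ lies in $J$ or in $J'$, so
$$G=G_J*_{G_{J\cap J'}}G_{J'}.$$
Induced subcomplexes of $\Sigma$ are flag. By induction, $G$ is an amalgam of two residually torsionfree nilpotent groups along a common retract. It is therefore residually torsionfree nilpotent by \cite[Theorem~6.3]{LMW26}.

The complex $X$ is covered by the translates of $X_J$ and $X_{J'}$, which are indexed by $G/G_J$ and $G/G_{J'}$. Distinct translates of the same complex are disjoint. By \eqref{eq:intersection}, the intersection $gX_J\cap hX_{J'}$ is a translate of $X_{J\cap J'}$ if $gG_J$ meets $hG_{J'}$, and is empty otherwise. By induction, all non-empty intersections of members of the cover are contractible. So $X$ is homotopy equivalent to the nerve of the cover, which is the Bass--Serre tree of the splitting.
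\end{proof}

\begin{lemma}\label{lem:nonflag}
If $X$ is $\QQ$-acyclic and $\Sigma$ is not flag, then $G$ is neither linear nor virtually residually torsionfree nilpotent.
\end{lemma}
\begin{proof}
There is a set $J\subseteq I$ with $|J|=n+1\geq3$ which is not a simplex of $\Sigma$, but all of whose proper subsets are. The complex $X_J$ is a retract of $X$, so it is $\QQ$-acyclic.

Let $Y$ be the $n$-dimensional simplicial complex whose vertices are the cosets $gU_{J\setminus\{j\}}$, with $g\in G_J$ and $j\in J$, and whose simplices are the $G_J$-translates of the sets
$$\tau_\sigma:=\{U_{J\setminus\{j\}}\mid j\in J\setminus\sigma\}\qquad(\sigma\subsetneq J).$$
The group $G_J$ acts on $Y$ without inversions, and the stabiliser of $\tau_\sigma$ is $U_\sigma$ by \eqref{eq:intersection}. The map $gU_\sigma\mapsto g\tau_\sigma$ is an anti-isomorphism of posets, so it identifies $X_J$ with the barycentric subdivision of $Y$. Hence $Y$ is $\QQ$-acyclic.

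The facets of $\tau_\varnothing$ are the $\tau_{\{j\}}$, and the infinite group $U_j$ acts simply transitively on the $n$-simplices containing $\tau_{\{j\}}$. So Theorem~\ref{thm:main} applies to the subgroup $G_J$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
The equivalence of (i), (ii) and (iii) follows from Lemmas~\ref{lem:flag} and \ref{lem:nonflag}.

Suppose that $X$ is $\QQ$-acyclic and $G$ is linear. Then $\Sigma$ is flag by Lemma~\ref{lem:nonflag}. Let $i,j$ be adjacent vertices with different closed neighbourhoods. After exchanging them if necessary, there is a vertex $k\neq i$ adjacent to $j$ but not to $i$. Then
$$G_{\{i,j,k\}}=U_{\{i,j\}}*_{U_j}U_{\{j,k\}}$$
is linear. By Theorem~\ref{thm:edge}, $\fu_j$ is an ideal of $\fu_{\{i,j\}}$. The kernel of the retraction onto $\fu_j$ is an ideal that contains $\fu_i$ and meets $\fu_j$ trivially. So $[\fu_i,\fu_j]=0$. As $U_{\{i,j\}}$ is torsionfree, $U_i$ commutes with $U_j$.

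Conversely, suppose that $\Sigma$ is flag and that the commutation condition holds. Partition $I$ into classes of vertices having the same closed neighbourhood. Each class $\theta$ is a simplex of $\Sigma$. Between two distinct classes, either all pairs of vertices are adjacent or none is. Let $H$ be the graph product of the groups $U_\theta$ for the resulting adjacency relation. The commutation condition gives a homomorphism $H\to G$.

For $\sigma\in\Sigma$, the group $U_\sigma$ is generated by the pairwise commuting subgroups $U_{\sigma\cap\theta}$, and the retractions show that it is their direct product. It therefore maps to $H$, and these maps define an inverse $G\to H$. So $G$ is a finite graph product of groups that are linear over $\CC$. Such a graph product is linear over $\CC$ by a theorem of Berlai and de la Nuez \cite{BN19}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
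The Lie algebra of $\langle x_i,x_j\mid R_{ij}\rangle$ is nilpotent, non-abelian and generated by $\log x_i$ and $\log x_j$. Its largest quotient of class $2$ is thus the Heisenberg algebra. So the group maps onto the integral Heisenberg group, with $x_i,x_j$ going to the standard generators. This has two consequences. First, the groups $\langle x_i\rangle\cong\ZZ$ and $\langle x_i,x_j\mid R_{ij}\rangle$ form a retractive system over $\Sigma$ with amalgam $G$. Second, no relation $x_i^ax_j^bx_i^cx_j^d=1$ holds with $abcd\neq0$, so each coset graph has girth at least $6$.

If a set $J$ of three vertices spans a triangle in the graph $\Sigma$, then $G_J$ is the fundamental group of a triangle of groups with all angles at most $\pi/3$. By Theorem~\ref{thm:triangle}, the group $G$ is then neither linear nor residually torsionfree nilpotent.

If $\Sigma$ has no triangle, it is a flag complex and Theorem~\ref{thm:flag} applies. Thus $G$ is residually torsionfree nilpotent. It is linear exactly when any two adjacent vertices have the same closed neighbourhood. In a graph without triangles, this means that no two edges share a vertex.
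\end{proof}

\end{document}
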